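\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Convexity and Pucci's maximal operator]{Convexity properties of the principal eigenpair of Pucci's maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the Laplacian and for Pucci's minimal operator, the principal Dirichlet eigenfunction of a convex domain is log-concave, and the eigenvalue satisfies a Brunn--Minkowski inequality. We decide both questions for Pucci's maximal operator, for all ellipticity constants $\lambda<\Lambda$. The Brunn--Minkowski inequality fails in every dimension $N\geq 2$. For $N \geq 3$, the eigenfunction of a smooth, uniformly convex domain can have superlevel sets with arbitrarily many components. In the plane it is log-concave, and this holds for every $1$-homogeneous, uniformly elliptic operator $F(D^2u)$. The counterexamples come from an effective eigenvalue problem for thin domains, which we obtain with correctors as in periodic homogenization.
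\end{abstract}

\maketitle

\section{Introduction.}\label{intro}

Let $\Omega\subset\R^N$ be a bounded convex domain, and let $\mu(\Omega)$ be the first Dirichlet eigenvalue of the Laplacian in $\Omega$. Two classical results of Brascamp and Lieb~\cite{BrL} state that the positive eigenfunction is log-concave, and that the Brunn--Minkowski inequality
\begin{equation}\label{BM}
\mu\big((1-t)\Omega_0+t\Omega_1\big)^{-1/2}\geq (1-t)\,\mu(\Omega_0)^{-1/2}+t\,\mu(\Omega_1)^{-1/2}
\end{equation}
holds for convex domains $\Omega_0,\Omega_1$ and $t\in[0,1]$. In particular, the eigenfunction has convex superlevel sets.

Both statements make sense for fully nonlinear operators. Let $S^N$ be the space of symmetric $N\times N$ matrices. For $0<\lambda\leq\Lambda$, Pucci's maximal and minimal operators are
$$
M^+_{\lambda,\Lambda}(X)=\max_{\lambda I\leq A\leq\Lambda I}\Tr(AX),\qquad
M^-_{\lambda,\Lambda}(X)=\min_{\lambda I\leq A\leq\Lambda I}\Tr(AX).
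$$
We consider $F:S^N\to\R$ such that
\begin{equation}\label{hyp}
M^-_{\lambda,\Lambda}(Y)\leq F(X+Y)-F(X)\leq M^+_{\lambda,\Lambda}(Y),\qquad F(\alpha X)=\alpha F(X)
\end{equation}
for all $X,Y\in S^N$ and $\alpha\geq0$. Following Berestycki, Nirenberg and Varadhan~\cite{BNV}, its principal eigenvalue is
\begin{equation}\label{caract}
\mu(F,\Omega)=\sup\{\mu:\ \exists\,\psi\in C(\Omega),\ \psi>0,\ F(D^2\psi)+\mu\psi\leq0\ \mbox{in}\ \Omega\},
\end{equation}
with the inequality taken in the viscosity sense. By the work of Quaas and Sirakov~\cite{QS} and Armstrong~\cite{A}, in a smooth domain this number is positive and corresponds to a unique solution of
\begin{equation}\label{eigen}
\left\{\begin{array}{ll}
F(D^2u)+\mu u=0,\quad u>0\quad&\mbox{in}\ \Omega,\\
u=0&\mbox{on}\ \partial\Omega,
\end{array}\right.\qquad \max_\Omega u=1,
\end{equation}
which we call the principal eigenfunction.

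Crasta and Fragal\`a~\cite{CF} extended~\eqref{BM} and log-concavity to a class of homogeneous operators that contains the concave $F$ satisfying~\eqref{hyp}, and in particular $M^-_{\lambda,\Lambda}$. They build on the convex envelope method of Alvarez, Lasry and Lions~\cite{ALL}; see also~\cite{BS,KL} for earlier concavity results. This method needs a structure condition which the maximal operator does not satisfy. For $M^+_{\lambda,\Lambda}$, the dependence of the eigenvalue on the shape has been examined in special families of domains by Birindelli and Leoni~\cite{BL}, see also~\cite{MV}. To our knowledge it has remained open, for every $\lambda<\Lambda$, whether~\eqref{BM} holds and whether the eigenfunction has convex superlevel sets.

\medskip

We answer both questions. The first result concerns the eigenvalue.

\begin{teo}\label{teoBM}
Let $N\geq2$ and $0<\lambda<\Lambda$. There exist smooth, uniformly convex bounded domains $\Omega_0,\Omega_1\subset\R^N$ such that
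$$
\mu\Big(M^+_{\lambda,\Lambda},\frac{\Omega_0+\Omega_1}{2}\Big)>\max_{i=0,1}\mu(M^+_{\lambda,\Lambda},\Omega_i).
$$
In particular, \eqref{BM} is false for $M^+_{\lambda,\Lambda}$.
\end{teo}

The proof uses the scheme by which D\'avila, Rodr\'iguez-Paredes and Topp~\cite{DRT} estimate the principal eigenvalue in periodic homogenization, which in turn rests on the perturbed test functions of Evans~\cite{E}. One takes a function of the slow variable, adds a corrector given by a cell problem and a small multiple of a power of the distance to the boundary, and uses the result as a test function for the eigenvalue. Here the cross section of a thin planar domain takes the place of the periodic cell. If the width of the domain is modulated by a potential $V$, the effective problem involves $\bar F[U]-VU$, where $\beta=\Lambda/\lambda-1$ and
\begin{equation}\label{Fbar}
\bar F[U]=U''+\frac{2\beta}{\pi}\int_{-\pi/2}^{\pi/2}\Big(U''\cos^2y+\frac{(U')^2}{U}\sin^2y\Big)_+dy .
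\end{equation}
For $\beta=0$ this is the familiar reduction to a Schr\"odinger operator, see~\cite{FS}. For $\beta>0$ the affine function $U=x$ solves $\bar F[U]=VU$ with the \emph{convex} potential $V=\beta/x^2$, and $\bar F$ is not twice differentiable at affine functions. A perturbation of size $t$ then produces a term of order $t^{3/2}$ that works against~\eqref{BM}, while the terms in its favor have order $t^2$. This is why no restriction on $\Lambda/\lambda$ appears.

\medskip

Our main result concerns the eigenfunction.

\begin{teo}\label{teomax}
Let $N\geq3$, $0<\lambda<\Lambda$, $m\in\mathbb N$ and $\eta\in(0,1/2)$. There exists a smooth, uniformly convex bounded domain $\Omega\subset\R^N$ such that, if $u$ is the principal eigenfunction of $M^+_{\lambda,\Lambda}$ in $\Omega$, then $\{u>h\}$ has at least $m$ connected components for every $h\in[\eta,1-\eta]$.
\end{teo}

Thus $u$ has at least $m$ local maximum points and, for $m\geq2$, no strictly increasing function of $u$ is concave. Convexity properties are known to fail in other settings, such as semilinear equations~\cite{HNS} and the Robin problem~\cite{ACH}. In the hyperbolic plane, Bourni et al.~\cite{B+} found convex domains whose first eigenfunction has two maxima, and we share with that work the idea of producing several potential wells. In our case the wells are created by the nonlinearity, in Euclidean space, with an operator that is rotationally invariant and may be arbitrarily close to the Laplacian.

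The restriction on the dimension in Theorem~\ref{teomax} cannot be removed.

\begin{teo}\label{teoplane}
Let $N=2$ and let $F$ satisfy~\eqref{hyp}. In every bounded convex domain, the principal eigenfunction of $F$ is log-concave.
\end{teo}

No convexity or concavity of $F$ is assumed here. The proof follows the constant rank method of Caffarelli and Friedman~\cite{CaF}, see also Bian and Guan~\cite{BG}; in two variables it requires no structure condition on $F$. Consequently, for $\lambda<\Lambda$ and $N \geq 2$, the principal eigenfunction of $M^+_{\lambda,\Lambda}$ is log-concave in all convex domains of $\R^N$ if and only if $N=2$.

Section~\ref{general} contains general facts on convex domains and the passage to the effective problem. In Section~\ref{value} we construct convex bodies whose sections have oscillating eigenvalues, and deduce Theorem~\ref{teoBM}. Theorems~\ref{teomax} and~\ref{teoplane} are proved in Sections~\ref{function} and~\ref{plane}.

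\section{General stability and convergence results.}\label{general}

From now on, domains are bounded, open and convex, and they converge in the Hausdorff distance. Every domain is a limit of smooth, uniformly convex ones. By~\eqref{caract}, $\mu(F,\Omega)$ is nonincreasing with respect to inclusion, and $\mu(F,r\Omega)=r^{-2}\mu(F,\Omega)$.

We only use operators satisfying~\eqref{hyp} for which either $F=M^+_{\lambda,\Lambda}$ or $N=2$. In both cases, viscosity solutions of $F(D^2u)=f$ with $f$ H\"older continuous satisfy interior $C^{2,\alpha}$ estimates, with constants depending on $F$ only through $N,\lambda,\Lambda$; see~\cite[Chapters 6 and 8]{CC} and~\cite{N}. The next proposition collects standard arguments in the form we need. Eigenfunctions are extended by zero.

\begin{prop}\label{basic}
\begin{enumerate}
\item[(i)] Let $\phi\in C^2(\Omega)\cap C(\bar\Omega)$ be positive somewhere, with $\phi\leq0$ on $\partial\Omega$ and $F(D^2\phi)+\mu\phi\geq0$ in $\{\phi>0\}$. Then $\mu(F,\Omega)\leq\mu$.
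\item[(ii)] There is a unique pair $(u,\mu)$ with $u\in C^2(\Omega)\cap C(\bar\Omega)$ solving~\eqref{eigen}, and $\mu=\mu(F,\Omega)>0$.
\item[(iii)] If $\Omega_j\to\Omega$, and $F_j\to F$ locally uniformly with common ellipticity constants, then the eigenvalues converge and the eigenfunctions converge uniformly in $\R^N$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Assume $0\in\Omega$. Let $\psi$ be admissible in~\eqref{caract} for some $\mu'$, and let $r<1$. The function $\phi(x)/\psi(rx)$ has a positive maximum at a point of $\Omega$. There $F(D^2\phi)+r^2\mu'\phi\leq0$, so $r^2\mu'\leq\mu$. Let $r\to1$.

(ii), (iii) Suppose $(u_j,\mu_j)$ solves~\eqref{eigen} for $F_j,\Omega_j$. By~\eqref{caract} and (i), $\mu_j=\mu(F_j,\Omega_j)$. Comparison with the extremal operators in balls shows that $\mu_j$ stays between two positive constants. Hence $M^+_{\lambda,\Lambda}(D^2u_j)\geq-C$. Let $D$ bound the diameters, and let $\ell$ be the distance to a supporting hyperplane of $\Omega_j$. Comparison with $C\ell(D-\ell)$ gives $u_j\leq C\,\mathrm{dist}(\cdot,\partial\Omega_j)$. With the interior estimates and the strong maximum principle, a subsequence converges uniformly to a solution of~\eqref{eigen} for $F,\Omega$. Taking $\Omega_j$ smooth gives existence.

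It remains to prove uniqueness, which also gives convergence of the whole sequence. Let $u,\tilde u$ be two solutions, necessarily with the same $\mu$. By the Alexandrov--Bakelman--Pucci estimate there is a compact $Q\subset\Omega$ such that $M^+_{\lambda,\Lambda}+\mu$ satisfies the maximum principle in $\Omega\setminus Q$. Set $v=u-(\max_Q u/\tilde u)\tilde u$. Then $M^+_{\lambda,\Lambda}(D^2v)+\mu v\geq0$, so $v\leq0$ in $\Omega$. Since $v$ vanishes at a point of $Q$, we get $v\equiv0$ and $u=\tilde u$.
\end{proof}

Until the end of Section~\ref{function} we normalize $\lambda=1$, $\Lambda=1+\beta$ with $\beta>0$, and write
$$
M(X)=M^+_{1,1+\beta}(X)=\Tr X+\beta\,\Tr X^+,\qquad \mu(\Omega)=\mu(M,\Omega),
$$
where $\Tr X^+$ is the sum of the positive eigenvalues of $X$. For a planar domain $K$ and $R>0$,
\begin{equation}\label{product}
\mu(K)\leq\mu\big(K\times(-R,R)^{N-2}\big)\leq\mu(K)+\frac{(N-2)\pi^2}{4R^2}.
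\end{equation}
The first inequality follows by using the eigenfunction $u$ of $K$ in~\eqref{caract}. For the second, apply Proposition~\ref{basic}(i) to $u(x_1,x_2)\prod_{i\geq3}\cos(\pi x_i/2R)$, noting that $M(X)\geq M(X')+\Tr X''$ for the two diagonal blocks $X',X''$ of $X$.

\medskip

We turn to thin domains. Let $I$ be a bounded open interval and let $V\in C(\bar I)$ be convex. For small $\epsilon>0$, the set
$$
K^\epsilon[V]=\Big\{(x_1,x_2):\ \epsilon x_1\in I,\ |x_2|<\frac\pi2\Big(1-\frac{\epsilon^2}{2}V(\epsilon x_1)\Big)\Big\}
$$
is a convex domain, and it shrinks when $V$ increases. For $U\in C^2(\bar I)$ we define $\bar F[U]$ by~\eqref{Fbar} at points where $U>0$, and we set $\bar F[U]=U''$ at points where $U\leq0$.

\begin{prop}\label{thin}
Let $U\in C^2(\bar I)$. In each of the following cases there is $\epsilon_0>0$ such that the conclusion holds for all $\epsilon<\epsilon_0$ and all convex $V'\in C(\bar I)$ with $\|V'-V\|_\infty<\epsilon_0$.
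\begin{enumerate}
\item[(i)] If $U>0$ on $\bar I$ and $\sup_{\bar I}(\bar F[U]-VU)<0$, then $\mu(K^\epsilon[V'])>1$.
\item[(ii)] If $U<0$ on $\partial I$, $\max U>0$ and $\inf_{\bar I}(\bar F[U]-VU)>0$, then $\mu(K^\epsilon[V'])<1$.
\end{enumerate}
\end{prop}

\begin{proof}
The hypotheses survive small uniform changes of $V$. Replace $V$ by a nearby smooth convex function, strictly below $V$ in case (i) and strictly above it in case (ii). By monotonicity, it is then enough to treat $V'=V$ smooth.

We use the variables
$$
x=\epsilon x_1,\qquad y=x_2\big(1-\epsilon^2V(x)/2\big)^{-1},
$$
which range over $Q=I\times(-\pi/2,\pi/2)$. The symbol $D$ refers to $(x_1,x_2)$. We have $\partial_1y=O(\epsilon^3)$, $\partial_{12}y=O(\epsilon^3)$, $\partial_{11}y=O(\epsilon^4)$, $\partial_{22}y=0$, and $(\partial_2y)^2=1+\epsilon^2V+O(\epsilon^4)$.

Let $g\in C^\infty(\bar Q)$ satisfy
\begin{equation}\label{compat}
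\int_{-\pi/2}^{\pi/2}g(x,y)\cos y\,dy=0\quad\mbox{for all}\ x\in\bar I.
\end{equation}
The cell problem $w_{yy}+w=-g$, $w(x,\pm\pi/2)=0$, is solved by the corrector
$$
w(x,y)=-\int_{-\pi/2}^y\sin(y-r)g(x,r)\,dr,
$$
and $|w|\leq C\cos y$. Put $\Phi=U(x)\cos y+\epsilon^2w(x,y)$ and $X=D^2\Phi$. Uniformly in $Q$,
\begin{equation}\label{hessian}
\begin{split}
X_{11}&=\epsilon^2U''\cos y+O(\epsilon^4),\qquad X_{12}=-\epsilon U'\sin y+O(\epsilon^3),\\
X_{22}&=-U\cos y+\epsilon^2(w_{yy}-VU\cos y)+O(\epsilon^4).
\end{split}
\end{equation}
Therefore
\begin{equation}\label{residual}
\epsilon^{-2}\big(M(X)+\Phi\big)=-g+(U''-VU)\cos y+\beta\epsilon^{-2}\Tr X^++O(\epsilon^2).
\end{equation}
Where $U>0$ we write
$$
E(x,y)=\Big(U''\cos y+\frac{(U')^2\sin^2y}{U\cos y}\Big)_+ ,
$$
so that $\bar F[U]=\frac2\pi\int(U''\cos y+\beta E)\cos y\,dy$.

We shall choose $g$ by the following observation. If $f\in C(\bar Q)$ and $\int f\cos y\,dy<0$ on $\bar I$, there is a smooth $g>f$ on $\bar Q$ satisfying~\eqref{compat}. Indeed, take a polynomial $g_0>f$ with $\int g_0\cos y\,dy<0$ on $\bar I$, and put $g=g_0-\frac12\int g_0\cos y\,dy$. The same holds with the inequalities reversed.

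\medskip

(i) If $X_{22}<0$, then $X\leq\mathrm{diag}(X_{11}-X_{12}^2/X_{22},\,0)$. Where $\cos y\geq\epsilon$, \eqref{hessian} gives $X_{22}=-U\cos y\,(1+O(\epsilon))$, and thus
\begin{equation}\label{schur}
\epsilon^{-2}\Tr X^+\leq E+\frac{o(1)}{\cos y}.
\end{equation}
Where $\cos y\leq\epsilon$, the entries of $X$ are at most $\epsilon\|U\|_{C^1}+O(\epsilon^2)$ in absolute value. Hence there is $C_0$, depending only on $U$, such that
\begin{equation}\label{rough}
\epsilon^{-2}\Tr X^+\leq\frac{C_0}{\cos y}\quad\mbox{in}\ Q
\end{equation}
for all $\epsilon$ small in terms of $U,V,g$.

This singular term is absorbed by the barrier $B=(\cos y)^{1/2}$. We have $D^2B=B''Dy\otimes Dy+B'D^2y$, with $B''\leq-\frac14(\cos y)^{-3/2}$ and $|B'|\leq(\cos y)^{-1/2}$. So, for small $\epsilon$,
\begin{equation}\label{barrier}
M(D^2B)+B\leq1-\tfrac18(\cos y)^{-3/2}.
\end{equation}
Fix $a>0$ with $\bar F[U]-VU+4a/\pi<0$ on $\bar I$. Fix $c_0>0$ such that
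$$
\frac{\beta C_0}{\cos y}\leq \frac a8(\cos y)^{-3/2}\quad\mbox{if}\ \cos y\leq c_0.
$$
Take $\chi\in C_c((-\pi/2,\pi/2))$ with $0\leq\chi\leq1$ and $\chi=1$ where $\cos y\geq c_0$. The function
$$
f=(U''-VU)\cos y+\beta\chi E+a
$$
is continuous on $\bar Q$ and $\int f\cos y\,dy<0$. Choose $g>f$ as above.

For small $\epsilon$, the function $\phi=\Phi+a\epsilon^2B$ is positive in $Q$. We use the subadditivity of $M$, \eqref{residual} and~\eqref{barrier}, together with~\eqref{schur} where $\cos y\geq c_0$ and~\eqref{rough} elsewhere. This gives
$$
\epsilon^{-2}\big(M(D^2\phi)+\phi\big)\leq f-g+o(1)\leq-c<0\quad\mbox{in}\ Q.
$$
Since $\phi$ is bounded, \eqref{caract} yields $\mu(K^\epsilon[V])>1$.

\medskip

(ii) Let $\chi_j\geq0$ be continuous, compactly supported in $\{U>0\}\times(-\pi/2,\pi/2)$, and increasing to $1$ on this set. Put $f_j=(U''-VU)\cos y+\beta\chi_jE$. The continuous functions $\frac2\pi\int f_j\cos y\,dy$ increase to $\bar F[U]-VU>0$ at each point of $\bar I$. By compactness, one of them is positive on $\bar I$. Fix this $j$ and choose $g<f_j$ satisfying~\eqref{compat}.

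On the support of $\chi_j$, the vector $\xi=(1,-\epsilon\frac{U'}{U}\tan y)$ satisfies $|\xi|^2=1+O(\epsilon^2)$ and, by~\eqref{hessian},
$$
X\xi\cdot\xi=\epsilon^2\Big(U''\cos y+\frac{(U')^2\sin^2y}{U\cos y}\Big)+O(\epsilon^4).
$$
As $\Tr X^+\geq(X\xi\cdot\xi)_+/|\xi|^2$, we get $\epsilon^{-2}\Tr X^+\geq\chi_jE-o(1)$ in $Q$. Then~\eqref{residual} gives $M(D^2\Phi)+\Phi\geq c\epsilon^2$. For small $\epsilon$, $\Phi$ is bounded, positive somewhere and nonpositive on $\partial Q$. Proposition~\ref{basic}(i) yields $\mu(K^\epsilon[V])<1$.
\end{proof}

\section{Oscillation of the principal eigenvalue.}\label{value}

This section leads to Theorem~\ref{teoBM}. We first work with the effective operator, and then return to $M$ through Proposition~\ref{thin}.

\subsection{Effective operator}

We begin with a solution that is affine near the ends of its interval.

\begin{lema}\label{base}
There exist $\ell>3$, a positive function $U\in C^2((0,2\ell))$ and a convex function $V$ on $(0,2\ell)$, both invariant under $x\mapsto2\ell-x$, such that $\bar F[U]=VU$ and
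$$
U(x)=x,\qquad V(x)=\beta/x^2\qquad\mbox{for}\ 0<x\leq3.
$$
\end{lema}

\begin{proof}
The given functions solve the equation on $(0,3]$. Extend $V$ to $x>3$ by its tangent line at $x=3$. We have $\bar F[U]/U=H(U''/U,U'/U)$, where
$$
H(S,P)=S+\frac{2\beta}\pi\int_{-\pi/2}^{\pi/2}(S\cos^2y+P^2\sin^2y)_+dy.
$$
The function $H$ is locally Lipschitz and even in $P$, its slope in $S$ lies in $[1,1+\beta]$, and $H\geq S$. Thus $H(S,P)=V$ is equivalent to $S=\mathcal S(V,P)$, with $\mathcal S$ locally Lipschitz and $\mathcal S(V,P)\leq V$.

For $x\geq 3$, solve $P'=\mathcal S(V,P)-P^2$ with $P(3)=1/3$, and continue $U$ by $U'=PU$. Since $P'\leq V$, the solution exists as long as it is positive. Since $V\to-\infty$, it has a first zero $\ell>3$. Now reflect $U$ and $V$ about $\ell$. The reflected $U$ is $C^2$ because $U'(\ell)=0$. The reflected $V$ is convex because $V$ is convex and decreasing on $(0,\ell]$.
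\end{proof}

Fix a smooth $\rho\geq0$, $\rho\not\equiv0$, supported in $(1.4,1.6)$. Define $\varphi\in C_c^\infty((1,2))$ by
$$
\varphi''(x)=\rho(x-\tfrac14)^2-2\rho(x)^2+\rho(x+\tfrac14)^2 .
$$
This is possible because the right-hand side has vanishing moments of orders $0$ and $1$. The three terms have disjoint supports, so $(-\varphi'')_+^{3/2}=2^{3/2}\rho^3$ is smooth. Hence
$$
W=(1+\beta)\frac{\varphi''}{x}+2\beta\Big(\frac{\varphi'}{x^2}-\frac{\varphi}{x^3}\Big),\qquad
\Gamma=\frac{8\beta}{3\pi}\,\frac{(-\varphi'')_+^{3/2}}{x^{1/2}}
$$
belong to $C_c^\infty((1,2))$, with $\Gamma\geq0$ and $\Gamma\not\equiv0$.

\begin{lema}\label{expansion}
Let $U_\tau=U+\tau\varphi$. As $\tau\to0^+$, uniformly in $(0,2\ell)$,
$$
\frac{\bar F[U_\tau]}{U_\tau}=V+\tau W+\tau^{3/2}\Gamma+O(\tau^2).
$$
\end{lema}

\begin{proof}
Only $x\in(1,2)$ needs attention. Using $r_+=r+(-r)_+$ in~\eqref{Fbar}, we get
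$$
\bar F[U_\tau]=(1+\beta)U_\tau''+\beta\frac{(U_\tau')^2}{U_\tau}+\frac{2\beta}\pi\int_{-\pi/2}^{\pi/2}(a\cos^2y-b\sin^2y)_+dy,
$$
where $a=-\tau\varphi''$ and $b=(U_\tau')^2/U_\tau=1/x+O(\tau)$. The first two terms, divided by $U_\tau$, give $V+\tau W+O(\tau^2)$. The integrand vanishes unless $a>0$ and $|y|\leq C\sqrt a$. Therefore the integral equals $\frac43a_+^{3/2}b^{-1/2}(1+O(\tau))$, and the result follows.
\end{proof}

The term $\tau^{3/2}\Gamma$ is strictly convex in $\tau$ where $\Gamma>0$. We create $m$ wells, of adjustable depths, by replacing it with a piecewise affine function. Fix $m\geq2$ and set
$$
Z=[\tfrac12,m+\tfrac12],\qquad \Sigma=\Big\{s\in[0,1]^m:\ \sum_js_j=1\Big\},
$$
with the convention $s_0=s_{m+1}=0$. For $s\in\Sigma$ and $\kappa>0$, let $p_s$ be the continuous function on $[0,m+1]$ which is affine between consecutive integers and satisfies
$$
p_s(j)=j^{3/2}+\kappa(1-2ms_j),\qquad j=0,\dots,m+1.
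$$
Write $d_s(z)=p_s(z)-z^{3/2}$. We fix $\kappa$ so small that, for all $s\in\Sigma$ and $1\leq j\leq m$, the function $p_s$ is convex and
\begin{equation}\label{wells}
\begin{array}{ll}
d_s(j\pm\frac12)\geq\kappa,&\\[2pt]
d_s\geq\kappa\ \mbox{on}\ [j-\frac12,j+\frac12]\quad&\mbox{if}\ s_j=0,\\[2pt]
d_s(j)\leq-\kappa&\mbox{if}\ s_j\geq1/m.
\end{array}
\end{equation}
To see that this is possible, note that the interpolant of $z^{3/2}$ has strictly increasing slopes, and exceeds $z^{3/2}$ by at least $c\,\mathrm{dist}(z,\mathbb Z)$ for some $c=c(m)>0$. The interpolant of the values $1-2ms_j$ is bounded below by $-2m$ and is $2m$-Lipschitz. So~\eqref{wells} holds if $\kappa\leq c/(6m)$.

For $t>0$ and $(z,s)\in Z\times\Sigma$, define
\begin{equation}\label{Vzs}
V_{z,s}(x)=V(x)+tzW(x)+t^{3/2}p_s(z)\Gamma(x)+C_1t^2z^2 .
\end{equation}

\begin{lema}\label{family}
One can choose $C_1,t>0$ and an interval $I=(\delta,2\ell-\delta)$, $\delta>0$, so that for all $s\in\Sigma$:
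\begin{enumerate}
\item[(a)] $(x,z)\mapsto V_{z,s}(x)$ is convex on $\bar I\times Z$;
\item[(b)] if $z\in Z$ and $d_s(z)\geq\kappa$, then the hypothesis of Proposition~\ref{thin}(i) holds for $V_{z,s}$ and some function in $C^2(\bar I)$;
\item[(c)] if $z\in Z$ and $d_s(z)\leq-\kappa$, the same is true of the hypothesis of Proposition~\ref{thin}(ii).
\end{enumerate}
\end{lema}

\begin{proof}
All constants below are independent of $t,z,s$, and $t$ is taken small.

(a) For $x$ outside the supports of $W$ and $\Gamma$, the function is $V(x)+C_1t^2z^2$, which is convex. For $x\in(1,2)$, we may approximate $p_s$ by smooth convex functions with the same Lipschitz bound. Since $V''\geq3\beta/8$ there and $\Gamma\geq0$, the second derivatives of~\eqref{Vzs} satisfy
$$
\partial_{xx}\geq\beta/4,\qquad|\partial_{xz}|\leq Ct,\qquad\partial_{zz}\geq2C_1t^2,
$$
with $C$ independent of $C_1$. The Hessian is nonnegative for $C_1=2C^2/\beta$. As convexity is a local property, (a) follows.

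(b), (c) Put $\mathcal N[v]=\bar F[v]-V_{z,s}v$ and $\tau=tz$. In what follows, the upper signs refer to (c) and the lower signs to (b). Let $J\subset(1,2)$ be a compact interval with nonempty interior on which $\Gamma>0$. By Lemma~\ref{expansion}, $\mathcal N[U_\tau]=-t^{3/2}d_s(z)\Gamma U_\tau+O(t^2)$. Hence, for some $c_2>0$,
\begin{equation}\label{gain}
\pm\mathcal N[U_\tau]\geq c_2t^{3/2}\mathbf 1_J-Ct^2 .
\end{equation}
We now spread this gain from $J$ to the whole interval.

On $[1,2\ell-1]$, if $v_1,v_2$ lie in a fixed small $C^1$ neighborhood of $U$ and $v=v_1-v_2$, then~\eqref{Fbar} gives
\begin{equation}\label{lip}
\mathcal N[v_1]-\mathcal N[v_2]\geq\min\{v'',(1+\beta)v''\}-C_2(|v|+|v'|).
\end{equation}
Take $A\geq1$ with $A^2-C_2A-C_2\geq1$. Let $\omega\in C^2([0,2\ell])$ satisfy
$$
\omega=e^{Ax}-e^A\ \mbox{ to the left of }J,\qquad \omega=e^{A(2\ell-x)}-e^A\ \mbox{ to the right of }J.
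$$
Then $\omega''-C_2(|\omega|+|\omega'|)\geq1$ on $[1,2\ell-1]\setminus J$. For small $\sigma>0$, let $U^\pm=U_\tau\pm\sigma\omega$. By~\eqref{lip}, there is $C_3>0$ such that
$$
\pm\big(\mathcal N[U^\pm]-\mathcal N[U_\tau]\big)\geq\sigma(1-C_3\mathbf 1_J)\quad\mbox{on}\ [1,2\ell-1].
$$
We choose $\sigma=c_2t^{3/2}/C_3$. Together with~\eqref{gain}, this yields
\begin{equation}\label{strict}
\pm\mathcal N[U^\pm]\geq\sigma-Ct^2\geq\sigma/2
\end{equation}
on $[1,2\ell-1]$, where $U^\pm>0$.

Let us check~\eqref{strict} on $(0,1]$; the other end is symmetric. Here $U_\tau=x$, $V_{z,s}=\beta/x^2+C_1t^2z^2$, $\omega\leq0$, $\omega'>0$ and $\omega''\geq1$. Thus $U^-\geq x$, $0<(U^-)'\leq1$ and $(U^-)''\leq-\sigma$, so
$$
\bar F[U^-]\leq(U^-)''+\beta\frac{((U^-)')^2}{U^-}\leq-\sigma+\frac{\beta}{x^2}U^- .
$$
This gives $\mathcal N[U^-]\leq-\sigma$. Similarly $U^+\leq x$, $(U^+)'\geq1$ and $(U^+)''\geq\sigma$. Where $U^+>0$ we get $\bar F[U^+]\geq\sigma+\beta U^+/x^2$, and so $\mathcal N[U^+]\geq\sigma-Ct^2$. Where $U^+\leq0$ we have $\mathcal N[U^+]\geq(U^+)''\geq\sigma$. So~\eqref{strict} holds in $(0,2\ell)$.

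Finally, fix $t$, and then $\delta\in(0,1)$ with $\delta+\sigma(e^{A\delta}-e^A)<0$. Then $U^+<0$ on $\partial I$, while $U^->0$ on $\bar I$. These functions give (c) and (b).
\end{proof}

\subsection{Pucci's operator}

The next statement is all that we shall retain from the construction.

\begin{prop}\label{sections}
There exist numbers $\mu_-<1<\mu_+$ and planar domains $K_{z,s}$ containing the origin, depending continuously on $(z,s)\in Z\times\Sigma$, with the following properties. For each $s\in\Sigma$ the set $\{(x',z):z\in Z,\ x'\in K_{z,s}\}$ is convex, and for all $z \in Z$,
$$
\mu(K_{z,s})\geq\mu_+\ \mbox{ if }\ d_s(z)\geq\kappa,\qquad
\mu(K_{z,s})\leq\mu_-\ \mbox{ if }\ d_s(z)\leq-\kappa.
$$
\end{prop}

\begin{proof}
Take $K_{z,s}=K^\epsilon[V_{z,s}]-(\ell/\epsilon,0)$. Convexity follows from Lemma~\ref{family}(a). The map $(z,s)\mapsto V_{z,s}\in C(\bar I)$ is continuous, and the parameter sets $\{d_s(z)\geq\kappa\}$ and $\{d_s(z)\leq-\kappa\}$ are compact. By Lemma~\ref{family}, Proposition~\ref{thin} and a finite covering, there is one $\epsilon>0$ for which $\mu(K_{z,s})>1$ on the first set and $\mu(K_{z,s})<1$ on the second. The numbers $\mu_\pm$ exist by Proposition~\ref{basic}(iii).
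\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoBM}]
Take $m=2$ and $s=(\frac12,\frac12)$. By convexity, $\frac12(K_{1,s}+K_{2,s})\subset K_{3/2,s}$. Hence~\eqref{wells} and Proposition~\ref{sections} give
$$
\mu\Big(\frac{K_{1,s}+K_{2,s}}2\Big)\geq\mu_+>\mu_-\geq\max\{\mu(K_{1,s}),\mu(K_{2,s})\}.
$$
For $N\geq3$, multiply both domains by $(-R,R)^{N-2}$ with $R$ large, and use~\eqref{product}. By Proposition~\ref{basic}(iii), the strict inequality persists when the two domains are replaced by smooth, uniformly convex approximations.
\end{proof}

\section{Proof of Theorem~\ref{teomax}}\label{function}

\begin{proof}[Proof of Theorem~\ref{teomax}]
We may assume $m\geq2$. Write points of $\R^N$ as $(x',x_3,x'')\in\R^2\times\R\times\R^{N-3}$. For $L>0$ and $s\in\Sigma$, consider
$$
\Omega_{L,s}=\big\{\tfrac12<x_3/L<m+\tfrac12,\ \ x'\in K_{x_3/L,s},\ \ x''\in(-L,L)^{N-3}\big\}.
$$
This is a convex domain that depends continuously on $s$. Let $u_{L,s}$ be its principal eigenfunction. Fix $\theta \in (0,1)$ with
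$$
(1-\theta)^{-2}\mu_-<1<(1+2\theta)^{-2}\mu_+ .
$$

\emph{Step 1: the eigenvalue.} Each $s\in\Sigma$ has a coordinate $s_j\geq1/m$, and then $\mu(K_{j,s})\leq\mu_-$. By uniform continuity, there is $r\in(0,1/2)$, independent of $s$ and $j$, such that $(1-\theta)K_{j,s}\subset K_{z,s}$ for $|z-j|\leq r$. Thus $\Omega_{L,s}$ contains a translate of $(1-\theta)K_{j,s}\times(-rL,rL)^{N-2}$. By~\eqref{product}, for $L$ large,
\begin{equation}\label{below}
\mu(\Omega_{L,s})<1\quad\mbox{for all}\ s\in\Sigma.
\end{equation}

\emph{Step 2: decay between the wells.} We claim that, for $L$ large and all $(z,s)\in Z\times\Sigma$ with $d_s(z)\geq\kappa$,
\begin{equation}\label{small}
u_{L,s}\leq\eta/2\quad\mbox{on the hyperplane}\ x_3=Lz.
\end{equation}
By compactness, it suffices to prove this for $(z,s)$ in a neighborhood of a given pair $(z_0,s^0)$ with $d_{s^0}(z_0)\geq\kappa$. Let $K=K_{z_0,s^0}$. There is $r_0>0$ such that $K_{z',s}\subset(1+\theta)K$ whenever $z'\in Z$, $|z'-z_0|\leq2r_0$ and $|s-s^0|\leq r_0$.

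Let $\psi$ be the principal eigenfunction of $(1+2\theta)K$. Its eigenvalue exceeds $1$. On the compact set $(1+\theta)\bar K$, it is $C^2$ and bounded below by a constant $c>0$. For $|z-z_0|\leq r_0$, set
$$
\Psi=\psi(x')\cosh\big(a(x_3-Lz)\big).
$$
Then $D^2\Psi=\cosh(a(x_3-Lz))\big(\mathrm{diag}(D^2\psi,0)+O(a)\big)$. So we can fix $a>0$, independently of $L$ and $z$, such that $M(D^2\Psi)+\Psi<0$ for $x'\in(1+\theta)\bar K$.

Let $|s-s^0|\leq r_0$, and consider $u_{L,s}/\Psi$ on the closure of $\Omega_{L,s}\cap\{|x_3-Lz|<r_0L\}$. At an interior maximum point, with maximum value $q>0$, we would have
$$
-\mu(\Omega_{L,s})u_{L,s}=M(D^2u_{L,s})\leq qM(D^2\Psi)<-u_{L,s},
$$
contrary to~\eqref{below}. Since $u_{L,s}$ vanishes on $\partial\Omega_{L,s}$, a positive maximum can only occur where $|x_3-Lz|=r_0L$. As $u_{L,s}\leq 1$ and $\psi\leq1$, it follows that
$$
u_{L,s}\leq\frac1{c\cosh(ar_0L)}\quad\mbox{on}\ x_3=Lz .
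$$
This proves~\eqref{small}. From now on $L$ is fixed.

\emph{Step 3: balancing the wells.} For $1\leq j\leq m$, let $T_j$ be the slab $\{|x_3/L-j|\leq\frac12\}$, and put
$$
E_j=\{s\in\Sigma:\ \max_{T_j}u_{L,s}=1\}.
$$
These sets are closed by Proposition~\ref{basic}(iii), and they cover $\Sigma$. If $s_j=0$, then~\eqref{wells} and~\eqref{small} give $u_{L,s}\leq\eta/2$ in $T_j$, so $s\notin E_j$. Therefore each $s\in\Sigma$ belongs to some $E_j$ with $s_j>0$. The Knaster--Kuratowski--Mazurkiewicz lemma~\cite{KKM} states that $m$ closed subsets of $\Sigma$ with this property have a common point. Let $s$ be such a point.

Then $u_{L,s}$ takes the value $1$ in each of the $m$ slabs. By~\eqref{wells} and~\eqref{small}, it is at most $\eta/2$ on the hyperplanes that bound them. By Proposition~\ref{basic}(iii), there is a smooth, uniformly convex domain $\Omega$ whose principal eigenfunction satisfies $\|u-u_{L,s}\|_\infty<\eta/2$. Thus $u<\eta$ on these hyperplanes, and $u>1-\eta$ somewhere in each slab. For $h\in[\eta,1-\eta]$, each slab contains a component of $\{u>h\}$, and these components are distinct.
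\end{proof}

\section{Proof of Theorem~\ref{teoplane}}\label{plane}

Besides the interior estimates, we use here the corresponding estimate up to the boundary. If $\Omega\subset\R^2$ is smooth, $F$ satisfies~\eqref{hyp}, and $F(D^2u)=f$ in $\Omega$ with $u=0$ on $\partial\Omega$, then
$$
\|u\|_{C^{2,\alpha}(\bar\Omega)}\leq C\big(\|u\|_\infty+\|f\|_{C^\alpha(\bar\Omega)}\big),
$$
with $\alpha>0$ and $C$ depending only on $\lambda,\Lambda,\Omega$. This is Nirenberg's interior estimate~\cite{N} combined with the boundary estimate of Silvestre and Sirakov~\cite{SS}.

\begin{proof}[Proof of Theorem~\ref{teoplane}]
Log-concavity is preserved under uniform limits. By Proposition~\ref{basic}(iii), we may assume that $\Omega$ is smooth and uniformly convex, and that $F$ is smooth in $S^2\setminus\{0\}$. Indeed, if $\varrho$ is a mollifier on $S^2$, the operators
$$
F_j(X)=\int_{S^2}F\big(X+j^{-1}|X|Y\big)\varrho(Y)\,dY
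$$
are smooth away from $0$, converge to $F$, and satisfy~\eqref{hyp} with constants $\lambda/2$ and $2\Lambda$ for large $j$.

For $\theta\in[0,1]$, let $F_\theta=(1-\theta)\Tr+\theta F$. Let $(u_\theta,\mu_\theta)$ be its principal eigenpair, and put $v_\theta=-\log u_\theta$. By the above estimate and Proposition~\ref{basic}(iii), the map $\theta\mapsto u_\theta\in C^2(\bar\Omega)$ is continuous. Since $F_\theta(D^2u_\theta)<0$, the Hessian $D^2u_\theta$ does not vanish in $\Omega$, and Schauder theory gives $u_\theta\in C^\infty(\Omega)$.

\emph{Step 1: the boundary.} We first recall the argument of~\cite{K} showing that $D^2v_\theta>0$ near $\partial\Omega$, uniformly in $\theta$. For a unit vector $\xi$,
$$
u_\theta^2\,D^2v_\theta\,\xi\cdot\xi=(Du_\theta\cdot\xi)^2-u_\theta\,D^2u_\theta\,\xi\cdot\xi .
$$
By Hopf's lemma and uniform convexity, $D^2u_\theta\,\xi\cdot\xi<0$ at points of $\partial\Omega$ where $Du_\theta\cdot\xi=0$. By compactness, there is $c>0$ such that the same holds whenever $\mathrm{dist}(x,\partial\Omega)\leq c$ and $|Du_\theta\cdot\xi|\leq c$. For the other directions, the right-hand side above is at least $c^2-Cu_\theta$. This is positive in a fixed neighborhood of $\partial\Omega$.

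\emph{Step 2: constant rank.} We show that $D^2v_\theta\geq0$ in $\Omega$ implies $D^2v_\theta>0$ in $\Omega$. Dropping the index, $v$ solves
$$
G(D^2v,Dv)=\mu>0,\qquad G(X,p)=-F_\theta(p\otimes p-X).
$$
Since $G(0,p)\leq0$, the matrix $D^2v$ never vanishes. Let $0\leq e_1\leq e_2$ be its eigenvalues, and suppose $e_1(x_0)=0$. Near $x_0$ we have $e_1<e_2$, so $e_1$ is smooth.

At a point near $x_0$, choose axes with $v_{11}=e_1$ and $v_{12}=0$. At that point,
$$
\partial_ie_1=v_{11i},\qquad\partial_{ij}e_1=v_{11ij}-\frac{2v_{12i}v_{12j}}{e_2-e_1}.
$$
Write $G^{ij}$ and $G^k$ for the derivatives of $G$ in $X_{ij}$ and $p_k$, and let $R=e_1+|De_1|$. The quantities $v_{1k}$ and $v_{11i}$ are $O(R)$. One differentiation of the equation gives $G^{ij}v_{ij1}+G^kv_{k1}=0$. Since $G^{22}$ is bounded below, also $v_{122}=O(R)$. Hence all derivatives $v_{1ij}$ are $O(R)$; this is where $N=2$ is used.

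A second differentiation in $x_1$ expresses $G^{ij}v_{ij11}$ as $-G^kv_{k11}$ plus a quadratic form in $(v_{1ij},v_{1k})$ with bounded coefficients. Therefore
$$
G^{ij}\partial_{ij}e_1\leq G^{ij}v_{ij11}\leq C(e_1+|De_1|)\quad\mbox{near}\ x_0 .
$$
By the strong maximum principle, $e_1$ vanishes near $x_0$. So $\{e_1=0\}$ is open and closed in $\Omega$, which contradicts Step 1.

\emph{Step 3: continuation.} Consider the set of $\theta\in[0,1]$ for which $D^2v_\theta>0$ in $\Omega$. It contains $0$, by~\cite{BrL} and Step 2. It is open by Step 1 and the continuity of $\theta\mapsto u_\theta$, and it is closed by Step 2. Hence it contains $1$.
\end{proof}

\end{document}
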